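\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tF}{\widetilde F}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\epsilon}

\title{\sffamily Bethe solutions and degeneracies of the open XXZ chain\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the distinct eigenvalues of the transfer matrix of the quantum group invariant open XXZ chain and find the degeneracy of each one, for every length and every root of unity. This proves conjectures of Gainutdinov, Hao, Nepomechie and Sommese, with the Bethe equations taken in a form that allows multiple roots. It also gives closed formulas for the integers that those conjectures leave undetermined.

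The degeneracies are resolved by a boundary matrix obtained by Baxterising an arbitrary affine Hecke generator. As a second result, we show that the Drinfeld polynomial attached to an eigenvalue has only simple zeros.
\end{abstract}

\section{Introduction}

The open XXZ chain with $U_q(sl_2)$ symmetry \cite{PS} is the basic lattice model built on the Temperley--Lieb algebra. Its most studied points, which include dense polymers, percolation and the Ising model, are those where $q$ is a root of unity. There the Hamiltonian is not Hermitian, it has Jordan cells, and its levels are more degenerate than the quantum group requires.

Completeness of the Bethe ansatz is known for periodic isotropic chains \cite{MTV1,CLV}, and for open chains with generic non-diagonal boundaries and generic inhomogeneities \cite{KMN}. Roots of unity are harder, because complete strings of Bethe roots can be added to a solution without changing the eigenvalue \cite{Bax}. For the periodic chain, the resulting degeneracies are attributed to a loop algebra \cite{DFM} and are described by a Drinfeld polynomial \cite{FM,MLP}.

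For the open chain, Gainutdinov, Hao, Nepomechie and Sommese \cite{GHNS} conjectured a formula for the number of solutions without complete strings, and another for the degeneracy of each eigenvalue. Both involve integers $n_{jk}$ that record how many tilting modules share an eigenvalue. These integers were conjectured to be independent of the solution, but a formula was proposed for them only at $q=i$. The evidence is numerical, for chains of up to eight or nine sites, together with an exact count of the solutions at $q=i$. Generalised eigenvectors were later constructed in \cite{GN}, and the spectrum of the Hamiltonian was shown to be real in \cite{MRRS}. As far as we know, the conjectures have remained open.

We prove them here and compute all the $n_{jk}$. One qualification is needed. In \cite{GHNS} the Bethe roots are required to be pairwise distinct and to avoid a few exceptional values. We use a form of the equations that makes sense without this requirement, and we do not prove that the roots always meet it. The results on the number of eigenvalues and on their degeneracies are unconditional.

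The starting point is the Baxterisation of Crampe, Finn, Ragoucy and Vanicat \cite{CFRV} (see also \cite{IO}). It expresses a $K$-matrix as a rational function of one boundary generator, on which no polynomial relation is imposed. Every module of the affine Hecke algebra then carries an integrable chain. We use this freedom twice: to compute a spectrum on the principal series, and to embed our chain in a family where the degeneracies are lifted. That family has the same spectrum as a Hermitian chain, and this rules out accidental coincidences.

Section \ref{sec:model} recalls the model, and section \ref{sec:res} contains the results with some examples. The deformed chain is constructed in section \ref{sec:def}. In section \ref{sec:proof} we remove the deformation and complete the proofs.

\section{Quantum group invariant open XXZ chain}\label{sec:model}

\subsection{Presentation of the model}

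The Hamiltonian acts on $(\CC^2)^{\otimes L}$, $L\ge2$, and is $H=\sum_{i=1}^{L-1}h_i$ with
\begin{equation}
h_i=\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}+\frac{q+q^{-1}}2\,\sigma^z_i\sigma^z_{i+1}-\frac{q-q^{-1}}2\,(\sigma^z_i-\sigma^z_{i+1}).
\end{equation}
The operators $g_i=q+\frac12h_i-\frac14(q+q^{-1})$ satisfy the braid relations and $(g_i-q)(g_i+q^{-1})=0$, so they represent the Hecke algebra. They commute with Lusztig's quantum group $U_q(sl_2)$, divided powers included. We call \emph{sector $r$} the subspace with $r$ down spins.

\paragraph{At a root of unity.} Let $q^2$ have order $p\ge2$. Every direct summand of $(\CC^2)^{\otimes L}$ is a tilting module, and a tilting module is determined by its character \cite{And}. We label the indecomposable ones $\cT_m$ by $m=2j+1\ge1$, where $j$ is the highest spin, and we always write
\begin{equation}\label{eq:ds}
m=p(d+1)+s,\qquad 0\le s<p,\quad d\ge-1 .
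\end{equation}
Set $[m]=(v^m-v^{-m})/(v-v^{-1})$. The character of $\cT_m$ is $[m]$ if $d=-1$ or $s=0$, and $[m]+[m-2s]$ otherwise.

\subsection{Integrable approach}

We use the notation
\begin{equation}
w=x+x^{-1},\quad \delta=x-x^{-1},\quad f^\pm(x)=f(q^{\pm1}x),\quad \langle A,B\rangle=A^+B^--A^-B^+ .
\end{equation}
A \emph{polynomial} is a polynomial in $w$, regarded as a function of $x$. A Laurent polynomial that is odd under $x\to1/x$ is $\delta$ times a polynomial. Inhomogeneities $z_1,\dots,z_L$ are encoded in $W=\prod_j(w-z_j-z_j^{-1})$, and the homogeneous chain corresponds to $W_0=(w-2)^L$.

The transfer matrix \cite{Skl} is defined by
\begin{equation}\label{eq:t}
t(qx)=W(q^2x)\operatorname{tr}_q\Big(\check R_L(xz_L)\cdots\check R_1(xz_1)\,\check R_1(x/z_1)\cdots\check R_L(x/z_L)\Big),
\end{equation}
where $\check R_i(x)=(xg_i-g_i^{-1})/(xq-q^{-1})$. Here $\operatorname{tr}_q$ is the quantum trace over an extra site $L+1$, normalised by $\operatorname{tr}_q1=q+q^{-1}$ and $\operatorname{tr}_qg_L=q^2$. It is known that $t(x)$ is a polynomial of degree at most $L$, whose coefficients commute with one another and with $U_q(sl_2)$ \cite{Skl,MN,GHNS}. For $W=W_0$ they generate an algebra containing $H$.

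An \emph{eigenvalue} is a polynomial $\Lambda$ formed by a joint eigenvalue of these coefficients. Multiplicities are dimensions of generalised eigenspaces, so the spectrum with multiplicities depends continuously on the parameters.

\section{Spectrum at roots of unity}\label{sec:res}

\subsection{Presentation of the Bethe solutions}

Let $q^2$ have order $p\ge2$, and set $w_p=x^p+x^{-p}$ and $\delta_p=x^p-x^{-p}$. The rational functions of $w$ that are invariant under $x\to q^2x$ are the rational functions of $w_p$, and they satisfy $F^+=F^-$. A factor $w_p-\text{const}$ is a \emph{complete string}, and a polynomial with no such factor is \emph{string-free}. The polynomial $W_0$ is string-free, and so is every nearby $W$.

\begin{definition}\label{def:B}
A Bethe polynomial for $W$ is a monic polynomial $Q$ of degree $M\le L/2$ such that
\begin{equation}\label{eq:bethe}
\delta W=\langle A,Q\rangle+(\delta_pD)^+\,Q^+Q^-
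\end{equation}
for some polynomial $A$ and some $D\in\CC[w_p]$. We attach to it $m=L+1-2M$ and the integers $d,s$ of \eqref{eq:ds}.
\end{definition}

The polynomial $D$ is the analogue of the Drinfeld polynomial of \cite{FM}. Its degree will always be counted in the variable $w_p$. For $D=0$, equation \eqref{eq:bethe} is the Wronskian relation used for generic $q$ \cite{BGJN}.

Suppose that the zeros $y$ of $Q$ in the variable $x$ are simple and satisfy $Q(q^2y)\ne0$. Then \eqref{eq:bethe} is equivalent to the usual Bethe equations
\begin{equation}
(\delta W)(qy)\,Q(y/q^2)+(\delta W)(y/q)\,Q(q^2y)=0 .
\end{equation}
Indeed, these equations say that the poles of $\delta W/(Q^+Q^-)$ can be removed by subtracting some $(A/Q)^+-(A/Q)^-$. What remains is a combination of terms $x^k-x^{-k}$, and those with $p\nmid k$ can be absorbed into $A$.

Substituting \eqref{eq:bethe} shows that a Bethe polynomial solves the T--Q equation
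\begin{equation}\label{eq:TQ}
\delta\,\Lambda\,Q=(\delta W)^+Q^{--}+(\delta W)^-Q^{++},
\end{equation}
where $\Lambda=\Lambda_Q$ is the polynomial given by
\begin{equation}\label{eq:LQ}
\delta\,\Lambda_Q=A^{++}Q^{--}-A^{--}Q^{++}+2\,\delta_pD\,Q^{++}Q^{--}.
\end{equation}

\subsection{Eigenvalues and degeneracies}

The following is our main result. Its proof is postponed to sections \ref{sec:def} and \ref{sec:proof}.

\begin{proposition}\label{prop:main}
Let $q^2$ have order $p\ge2$, and let $W=W_0$.
\begin{enumerate}
\item The map $Q\mapsto\Lambda_Q$ is a bijection from the Bethe polynomials onto the distinct eigenvalues of $t(x)$.
\item If $d=-1$, the generalised eigenspace of $\Lambda_Q$ is $\cT_m$.
\item If $d\ge0$, then $D$ has degree $d$ and simple zeros, and the generalised eigenspace is
\begin{equation}\label{eq:E}
\bigoplus_{0\le k\le d/2}\left(\binom dk-\binom d{k-1}\right)\cT_{m-2kp}.
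\end{equation}
\end{enumerate}
\end{proposition}

In the notation of \cite{GHNS}, this says that $n_{j,j-kp}=\binom dk-\binom d{k-1}$ for $1\le k\le d/2$, whatever the solution, and that all other $n_{jk}$ vanish. Their two main formulas follow by comparing \eqref{eq:E} with the decomposition of $(\CC^2)^{\otimes L}$. They can be put in closed form.

\begin{proposition}\label{prop:count}
The number $\cN(L,M)$ of Bethe polynomials of degree $M$ for $W_0$ is the coefficient of $y^M$ in
\begin{equation}\label{eq:N}
\frac{(1-y)\,(1+y)^L\,(1-y^{p-s})}{(1-y^p)\,(1+y^p)^{d+1}} .
\end{equation}
Each of the corresponding eigenvalues has degeneracy
\begin{equation}\label{eq:deg}
\mathcal D(L,M)=\begin{cases} m&\text{if } d=-1,\\ 2^d\,p&\text{if } d\ge0,\ s=0,\\ 2^{d+1}p&\text{if } d\ge0,\ s\ne0.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Put $C_k=v^k+v^{-k}$. By proposition \ref{prop:main}, the character $\mathrm{ch}_m$ of the eigenspace is $[m]$, $[p]\,C_p^d$ or $[p]\,C_sC_p^d$ in the three cases. This gives \eqref{eq:deg}.

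In the variable $\Delta=v+v^{-1}$, the character $\mathrm{ch}_m$ is monic of degree $m-1$. The sum rule $\Delta^L=\sum_M\cN(L,M)\,\mathrm{ch}_{L+1-2M}$ therefore determines $\cN$. The Chebyshev identities
\[
\frac{[p]_\zeta-[p]_\Delta}{\zeta-\Delta}=\sum_{s=1}^{p-1}[p-s]_\zeta[s]_\Delta,\qquad
\frac{C_p(\zeta)-C_p(\Delta)}{\zeta-\Delta}=[p]_\zeta+\sum_{s=1}^{p-1}[p-s]_\zeta\,C_s(\Delta)
\]
give, for large $\zeta$,
\[
\frac1{\zeta-\Delta}=\sum_{m\ge1}\mathrm{ch}_m(\Delta)\,\frac{[p-s]_\zeta}{[p]_\zeta\,C_p(\zeta)^{d+1}} .
\]
We extract the coefficient of $\zeta^{-L-1}$. The substitution $\zeta=y^{1/2}+y^{-1/2}$ turns it into \eqref{eq:N}.
\end{proof}

\subsection{Examples}

\paragraph{Eight sites.} Table \ref{tab} lists the values of \eqref{eq:N} and \eqref{eq:deg}, which agree with the numerical results of \cite{GHNS}. For instance, take $p=3$ and $Q=1$, so that $m=9$ and $d=2$. The eigenspace is $\cT_9\oplus\cT_3$. It uses one of the $28$ copies of $\cT_3$, and this leaves $27$ solutions with $M=3$.

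\begin{table}[htb]
\centering
\begin{tabular}{|c|ccccc|}\hline
 &$M=0$&$M=1$&$M=2$&$M=3$&$M=4$\\\hline
$p=2$&1 (32)&6 (16)&12 (8)&8 (4)&0\\
$p=3$&1 (12)&7 (12)&13 (6)&27 (3)&1 (1)\\
$p=4$&1 (16)&6 (8)&20 (8)&8 (3)&8 (1)\\
$p=5$&1 (10)&7 (10)&20 (5)&21 (3)&13 (1)\\\hline
\end{tabular}
\caption{The numbers $\cN(8,M)$, with the degeneracies in brackets.}\label{tab}
\end{table}

\paragraph{The case $p=2$.} For spin $j>0$ we find $\mathcal D=2^{\lfloor j\rfloor+1}$. For integers $j>k>0$ of equal parity we find $n_{jk}=\binom{j-1}{(j-k)/2}\frac{2k}{j+k}$. Both formulas were conjectured in \cite{GHNS}.

\section{Algebraic construction of the deformed chain}\label{sec:def}

In this section $q$ is arbitrary. When it is not a root of unity, every polynomial is considered string-free.

\subsection{Deformed Wronskian equation}

We introduce two parameters $\eps$ and $\varphi$, and set
\begin{equation}
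\psi(x)=e^{i\eps}x+e^{-i\eps}x^{-1}-w_0,\qquad w_0=2\cos\varphi,\qquad \bar\psi(x)=\psi(1/x).
\end{equation}
Let $\Omega_r=\PP^{L-r}\times\PP^r$ be the space of pairs of non-zero polynomials $(P,Q)$, each taken up to a factor, with $\deg P\le L-r$ and $\deg Q\le r$. A \emph{solution in sector $r$} is a point of $\Omega_r$ such that, for some $c\ne0$,
\begin{equation}\label{eq:wr}
\cW_\eps(P,Q):=(\psi P)^+Q^--(\bar\psi P)^-Q^+=c\,\delta W .
\end{equation}

\begin{lemma}\label{lem:wr}
Assume $e^{2i\eps}\notin q^{2\mathbb Z}$. There are $\binom Lr$ solutions, counted with multiplicity. Each of them defines a polynomial $\tau$ of degree at most $L+1$ by
\begin{equation}\label{eq:TQe}
\delta\,\tau\,Q=(\delta W)^+\psi\,Q^{--}+(\delta W)^-\bar\psi\,Q^{++}.
\end{equation}
If $W$ is string-free, then $\tau$ determines the solution.
\end{lemma}

\begin{proof}
For monic $P,Q$ of degrees $a,b$, the coefficient of $x^{a+b+1}$ in $\cW_\eps(P,Q)$ is
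\begin{equation}\label{eq:lead}
e^{i\eps}q^{a+1-b}-e^{-i\eps}q^{b-a-1}\ne0 .
\end{equation}
So $\cW_\eps/\delta$ defines a bilinear map $\Omega_r\to\PP^L$ without base points. Such a map is finite, of degree $\binom Lr$. When we insert \eqref{eq:wr} in the right-hand side of \eqref{eq:TQe}, the terms containing $PQ^{++}Q^{--}$ cancel and the others are divisible by $Q$. This defines $\tau$.

Let $Q$ and $Q_1$ solve \eqref{eq:TQe} with the same $\tau$. Then $f=\langle Q,Q_1\rangle/(\delta W)$ satisfies $\bar\psi f^+=\psi f^-$. The behaviour at $x=\infty$ forces $f=0$, so $Q_1/Q$ is invariant under $x\to q^2x$. By \eqref{eq:wr}, a complete string in $Q$ or $Q_1$ would give one in $W$. Hence $Q_1\propto Q$, and $P$ is then fixed by \eqref{eq:lead}.
\end{proof}

\subsection{Baxterisation of the boundary}

The affine Hecke algebra is generated by the $g_i$ and an invertible element $X$, which commutes with $g_2,\dots,g_{L-1}$ and satisfies $g_1Xg_1X=Xg_1Xg_1$. The elements $X_1=X$ and $X_{j+1}=g_jX_jg_j$ commute. By \cite[section 4.2]{CFRV}, this relation alone ensures that
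\begin{equation}\label{eq:K}
K(x)=k_X(x),\qquad\text{where}\quad k_u(x)=(1-ux)(1-u/x)^{-1},
\end{equation}
is unitary and solves the reflection equation
\[
\check R_1(x/y)K(x)\check R_1(xy)K(y)=K(y)\check R_1(xy)K(x)\check R_1(x/y).
\]

Let $a_0,\dots,a_L$ be the generators of the affine Weyl group of type $C_L$. We let $a_0$ invert $z_1$, let $a_L$ invert $z_L$, and let $a_i$ exchange $z_i$ and $z_{i+1}$ for $0<i<L$. Set
\[
C_{a_0}=K(z_1),\qquad C_{a_i}=\check R_i(z_{i+1}/z_i),\qquad C_{a_L}=1 .
\]
By unitarity and the Yang--Baxter and reflection equations, this extends to the whole group through $C_{ab}(z)=C_a(bz)C_b(z)$ \cite{Che}. The translations $b_j=a_j\cdots a_{L-1}a_La_{L-1}\cdots a_1a_0a_1\cdots a_{j-1}$ commute and fix $z$. Hence the operators $S_j=C_{b_j}(z)$ commute. A signed permutation of the $z_j$ acts, up to conjugation, by the same signed permutation of the $S_j$.

For $\chi\in(\CC^*)^L$, the principal series $\mathcal M(\chi)$ is induced from the character $X_j\mapsto\chi_j$. We identify it with the finite Hecke algebra, and we denote by $\ell$ the linear form on it given by the character $g_i\mapsto q$. For generic $\chi$, this module is irreducible and every $\chi_j$ is an eigenvalue of $X$ \cite{Rog}.

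Now put $u_1=qe^{i(\varphi+\eps)}$ and $u_2=q^{-1}e^{i(\varphi-\eps)}$, so that $\psi(qx)\propto(1-u_1x)(1-u_2/x)$. Consider the weight formed by two segments,
\begin{equation}\label{eq:chi}
\chi=\big(u_1,q^2u_1,\dots,q^{2(L-r-1)}u_1;\ u_2,q^2u_2,\dots,q^{2(r-1)}u_2\big).
\end{equation}
Let $I_r$ be the quotient of $\mathcal M(\chi)$ obtained by imposing $g_i=q$ on the generating vector for $i\ne L-r$. It has dimension $\binom Lr$, and its weights are the shuffles of the two segments.

\begin{proposition}\label{prop:I}
For generic parameters, the joint eigenvalues of $S_1,\dots,S_L$ on $I_r$ are
\begin{equation}\label{eq:sig}
\sigma_j=k_{u_1}(z_j)\frac{Q(z_j/q)}{Q(qz_j)}=k_{u_2}(z_j)\frac{P(z_j/q)}{P(qz_j)},
\end{equation}
one for each solution in sector $r$.
\end{proposition}

\begin{proof}
The two expressions agree by \eqref{eq:wr}. Put $\beta(x)=(x-q^2)/(qx-q)$ and
\[
\Theta(u;\sigma)=\sum_{J\subset\{1,\dots,L\}}\ \prod_j\frac{1-u\hat z_j}{\delta(\hat z_j)}\ \prod_{i<j}\beta(\hat z_i\hat z_j)\ \prod_{j\in J}\sigma_j ,
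\]
where $\hat z_j=z_j^{-1}$ for $j\in J$ and $\hat z_j=z_j$ otherwise. Sums of this shape occur in the difference operators of Rains \cite{Rai}.

\emph{Step 1: on any $\mathcal M(\chi)$, we have $\ell\,\Theta(u;S)=0$ for $u\in\{\chi_1,\dots,\chi_L\}$.} By continuity we may take $\chi$ generic. Consider
\[
\Xi=\sum_{a}\rho(az)\,C_a(z),\qquad \rho(z)=\prod_j\frac{1-uz_j}{\delta(z_j)}\prod_{i<j}\beta(z_iz_j)\beta(z_j/z_i),
\]
where $a$ runs over the finite group generated by $a_0,\dots,a_{L-1}$. We pair $a$ with $a_ia$ and use
\[
\beta(x)+\beta(1/x)\check R_i(x)=g_i+q^{-1},\qquad \frac{(1-ux)-(1-u/x)K(x)}{\delta(x)}=\frac{X-u}{1-X/x}.
\]
It follows that a vector $e$ in the image of $\Xi$ satisfies $g_ie=qe$ for all $i$ and lies in the image of $X-u$. If $e\ne0$, it generates the irreducible module under the commuting $X_j^{\pm1}$ alone. Then $X-u$ would be surjective, although $u$ is an eigenvalue of $X$. Hence $\Xi=0$.

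If $a$ inverts exactly the $z_j$ with $j\in J$, then $a=a'\prod_{j\in J}b_j$ with $a'$ in the group generated by $a_1,\dots,a_L$. Since $\ell\,C_{a'}=\ell$, we get $\ell\,C_a=\ell\prod_{j\in J}S_j$. For fixed $J$, the sum of $\prod_{i<j}\beta(\hat z_j/\hat z_i)$ over all orderings is the constant $\prod_{k=1}^L\frac{q^k-q^{-k}}{q-q^{-1}}$. So $\ell\,\Xi$ is a non-zero multiple of $\ell\,\Theta(u;S)$.

\emph{Step 2: the numbers \eqref{eq:sig} satisfy $\Theta(u;\sigma)=0$ for every entry $u$ of \eqref{eq:chi}.} By the Vandermonde formula, $\Theta(u;\sigma)$ is proportional to the determinant of the linear system
\[
(1-uz_j)\,G(z_j/q)=\sigma_j\,(1-u/z_j)\,G(qz_j),\qquad j=1,\dots,L,
\]
for a polynomial $G$ of degree less than $L$. For $u=q^{2k}u_1$ with $k<L-r$, this system has the non-zero solution
\[
G=Q\prod_{i=0}^{k-1}(1-q^{2i+1}u_1x)(1-q^{2i+1}u_1/x).
\]
The second segment is treated in the same way, with $P$ and $u_2$.

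\emph{Step 3: identification.} Put $\zeta_j=z_{j-1}/z_j$ with $z_0=1$, and $\hat\sigma_j=-q^{2j-2}\sigma_j/z_j$. The operators $-q^{2j-2}S_j/z_j$ are holomorphic at $\zeta=0$, where they equal $X_j$. The function $\Theta$ is holomorphic in $(\zeta,\hat\sigma)$, and at $\zeta=0$ it equals $q^{-L(L-1)/2}\prod_j(\hat\sigma_j-u)$. The entries of \eqref{eq:chi} are distinct. So, for small $\zeta$, the $L$ equations $\Theta(\chi_a;\sigma)=0$ have a unique solution with $\hat\sigma$ close to $\chi$.

For small $\zeta$, the $S_j$ have a joint eigenvector in $\mathcal M(\chi)$ close to the generating vector. It is not killed by $\ell$, and its image in $I_r$ is non-zero. By step 1, its eigenvalue is the unique solution just described.

Now take $P=\prod_{j\le L-r}(1-w/\omega_j)$ and $Q=\prod_{j>L-r}(1-w/\omega_j)$, with $1\ll|\omega_1|\ll\dots\ll|\omega_L|$, and define $W$ by \eqref{eq:wr}. By \eqref{eq:lead}, $W$ has one zero $z_j$ of the order of each $\omega_j$. The first expression in \eqref{eq:sig} for $j\le L-r$, and the second for $j>L-r$, show that $\hat\sigma\to\chi$. By step 2, \eqref{eq:sig} is therefore a joint eigenvalue on $I_r$. This property is algebraic in $(P,Q)$ and holds on an open subset of the irreducible variety $\Omega_r$, so it holds generically.

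Finally, \eqref{eq:TQe} gives
\begin{equation}\label{eq:val}
\tau(qz_j^{\pm1})=\kappa(z_j^{\pm1})\,\psi(qz_j^{\pm1})\left(\frac{\sigma_j}{k_{u_1}(z_j)}\right)^{\pm1},\qquad \kappa(x)=\frac{(\delta W)(q^2x)}{\delta(qx)} .
\end{equation}
These $2L\ge L+2$ values determine $\tau$. By lemma \ref{lem:wr}, the $\binom Lr$ solutions thus give distinct joint eigenvalues, which exhaust $I_r$.
\end{proof}

\subsection{A Hermitian chain with the same spectrum}

The same equations govern the XXZ chain with two longitudinal boundary fields. A spectral equivalence of this kind was observed in \cite{NRG}, and a Hermitian partner of the chain was used in \cite{MRRS}.

Write $q=e^\eta$, $z_j=e^{2\theta_j}$, $x=qe^{2\lambda}$ and $\xi_\pm=\frac12(\eta+i\eps\pm i\varphi)$. Let $\mathsf R(\lambda)$ be the symmetric six-vertex matrix with weights $\sinh(\lambda+\eta)$, $\sinh\lambda$ and $\sinh\eta$, and let $\mathsf K(\lambda;\xi)=\operatorname{diag}(\sinh(\xi+\lambda),\sinh(\xi-\lambda))$. Define
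\begin{multline}
t_\eps(x)=4^{L+1}\operatorname{tr}_0\Big(\mathsf K_0(\lambda+\eta;\xi_+)\,\mathsf R_{0L}(\lambda-\theta_L)\cdots\mathsf R_{01}(\lambda-\theta_1)\\
\times\mathsf K_0(\lambda;\xi_-)\,\mathsf R_{01}(\lambda+\theta_1)\cdots\mathsf R_{0L}(\lambda+\theta_L)\Big).
\end{multline}

We use two published facts about this commuting family. Suppose that $Q$ has degree $r$, that its zeros are in general position, and that they obey the Bethe equations, meaning that the right-hand side of \eqref{eq:TQe} vanishes at them. First, the associated Bethe vector in sector $r$ has eigenvalue $\tau$ \cite{Skl}. Second, its pairing with the dual Bethe vector is a non-zero factor times the Jacobian of the Bethe equations \cite{KKMNST}.

\begin{proposition}\label{prop:H}
If $e^{2i\eps}\notin q^{2\mathbb Z}$, the eigenvalues of $t_\eps(x)$ in sector $r$ are the polynomials $\tau$ of lemma \ref{lem:wr}, with the same multiplicities.
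\end{proposition}

\begin{proof}
By continuity we may take all parameters generic. The solutions are then simple, and they are generic points of $\Omega_r$. Near such a point the Bethe equations are equivalent to the existence of $P$, by partial fractions and \eqref{eq:lead}. Their Jacobian is therefore non-zero, and each $\tau$ is an eigenvalue. These $\binom Lr$ eigenvalues are distinct by lemma \ref{lem:wr}.
\end{proof}

The next lemma uses a positivity argument of the kind found in \cite{MTV2}.

\begin{lemma}\label{lem:real}
Let $|q|=1$ with $q^2\ne1$, and let $\varphi$ be real with $\sinh\frac12(\eta-i\varphi)\ne0$. For small real $\eps$ and real $W$ close to $W_0$, the eigenvalues of $t_\eps(x)$ are real when $|x|=1$.
\end{lemma}

\begin{proof}
Here $\lambda$, $\eta$ and $\xi_\pm$ are imaginary. Complex conjugation of $t_\eps$ replaces $\theta$ by $-\bar\theta$, and transposition replaces $\theta$ by $-\theta$. So $t_\eps(x;\theta)^\dagger=t_\eps(x;\bar\theta)$.

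Since $W$ is real, $\bar\theta$ is a signed permutation of $\theta$. The Yang--Baxter and reflection equations then give $t_\eps^\dagger U=Ut_\eps$, where $U$ is a product of normalised braided $R$-matrices and $K$-matrices with small arguments. In particular $\|U-1\|<1$. For an eigenvector $f$ with eigenvalue $\tau(x)$, we obtain $(\tau(x)-\overline{\tau(x)})\,f^\dagger Uf=0$, and $f^\dagger Uf\ne0$.
\end{proof}

\subsection{Return to the invariant chain}

At $\eps=0$ we have $\psi=\bar\psi=\psi_0:=w-w_0$ and $u_2=q^{-2}u_1$. For a polynomial $\Lambda$, let $\nu(r)$ be its multiplicity for $t(x)$ in sector $r$. Let $\mu(r)$ be the multiplicity of $\psi_0\Lambda$ for $t_0(x)$ in sector $r$. We set $\nu(-1)=\mu(L+1)=0$.

\begin{proposition}\label{prop:JT}
For all $q$, $W$, $\varphi$, $\Lambda$ and $0\le r\le L/2$,
\begin{equation}\label{eq:JT}
\nu(r)-\nu(r-1)=\mu(r)-\mu(L+1-r).
\end{equation}
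\end{proposition}

\begin{proof}
After moving the negative terms across, this is an equality between two unions of spectra. By continuity we may take $q$, $W$ and $\varphi$ generic. Sector $r$ is then the direct sum of a copy of sector $r-1$ and the Specht module $V_r$ of shape $(L-r,r)$. We let $X$ act on $V_r$ as the scalar $u_1$.

The weights of $V_r$ are the shuffles of \eqref{eq:chi} in which the second segment never gets ahead of the first. In any other shuffle, consider the first moment at which it is ahead. The two segments would continue with the same entry, because $u_2=q^{-2}u_1$. Exchanging their remaining parts is a bijection onto the weights of $I_{L+1-r}$. Characters of irreducible modules are linearly independent \cite{Vaz}, so we recover the classical identity $[I_r]=[V_r]+[I_{L+1-r}]$ in the Grothendieck group.

By propositions \ref{prop:I} and \ref{prop:H}, formula \eqref{eq:val} maps the joint spectrum on $I_r$ onto the spectrum of $t_\eps$ in sector $r$. This remains true at $\eps=0$, and the formula does not depend on $r$. On $V_r$ we have
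\[
t(qz_j^{\pm1})=\kappa(z_j^{\pm1})\big(S_j/k_{u_1}(z_j)\big)^{\pm1}.
\]
For $j=L$ this follows from \eqref{eq:t}, since $\check R_L(1)=1$ and $\operatorname{tr}_q\check R_L(x^2)=\delta(q^2x)/\delta(qx)$. The other $j$ are obtained by permuting the inhomogeneities. So \eqref{eq:val} maps the joint spectrum on $V_r$ onto the spectrum of $\psi_0t$, which proves \eqref{eq:JT}.
\end{proof}

\section{Removal of the deformation}\label{sec:proof}

From now on $q^2$ has order $p$, $W$ is string-free and $\eps$ is small. It remains to compute $\mu(r)$. We shall see that, as $\eps\to0$, complete strings form at the zeros of $D$, as they do in the twisted periodic chain \cite{Bax,MLP}.

\subsection{Polynomial solutions of the T--Q equation}

Let $\Av f=\frac1p\sum_{k=0}^{p-1}f(q^{2k}x)$. This average kills every difference $f^+-f^-$.

\begin{lemma}\label{lem:TQ}
Fix $\Lambda$ in \eqref{eq:TQ}.
\begin{enumerate}
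\item[(a)] If $Q$ is a string-free polynomial solution and $\Av\big(\delta W/(Q^+Q^-)\big)\ne0$, then all polynomial solutions lie in $Q\,\CC[w_p]$.
\item[(b)] Let $B$ be a polynomial solution, and suppose that $\langle A,B\rangle=\delta W$ with $\deg A+\deg B\le L+1$. Then $A,B$ form a basis of the polynomial solutions over $\CC[w_p]$. Their degrees add up to $L+1$ and differ modulo $p$.
\item[(c)] A Bethe polynomial $Q$ is string-free and is the monic solution of least degree for $\Lambda_Q$. It determines $D$, and $\deg D\le d$, with equality if $s=0$ (for $d=-1$ this means $D=0$). One can choose $\deg A\le L+1-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two remarks. First, if $F\in\CC(w_p)$ times a string-free polynomial is a polynomial, then $F\in\CC[w_p]$. Second, if $E$ and $B$ are polynomial solutions, then \eqref{eq:TQ} shows that $\langle E,B\rangle/(\delta W)$ is invariant under $x\to q^2x$. It therefore lies in $\CC[w_p]$.

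(a) If $\langle E,Q\rangle\ne0$, then $\delta W/(Q^+Q^-)$ is an invariant function times $(E/Q)^+-(E/Q)^-$, and its average is zero. So $\langle E,Q\rangle=0$, and $E/Q\in\CC[w_p]$.

(b) Formula \eqref{eq:LQ} with $D=0$ shows that $A$ solves the same equation as $B$. The statement on degrees comes from the leading coefficient of $\langle A,B\rangle$. The basis property follows from $\delta W\,E^+=\langle E,B\rangle A^+-\langle E,A\rangle B^+$.

(c) By \eqref{eq:bethe}, a complete string in $Q$ would give one in $W$. We also have $(\delta_pD)^+=\Av\big(\delta W/(Q^+Q^-)\big)$. The function being averaged is asymptotic to $x^m$, which gives the claims on $D$. If $\deg A>L+1-M$, the leading term of $\langle A,Q\rangle$ must cancel. Then $\deg A\equiv M$ modulo $p$, and we can lower $\deg A$ by subtracting an element of $Q\,\CC[w_p]$. Minimality follows from (a) if $D\ne0$, and from (b) if $D=0$.
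\end{proof}

\subsection{Local coordinates}

Let $\Psi=w_p-\text{const}$ be the complete string that vanishes at $w_0$, and put $\Phi=\Psi/\psi_0$, a polynomial of degree $p-1$. Expanding $\delta\Phi$ in the functions $x^k-x^{-k}$ gives a polynomial $Z$ of degree less than $p$ such that
\begin{equation}\label{eq:Z}
(\delta\Phi)^++(\delta\Phi)^-=2\,\delta_p^++Z^+-Z^- .
\end{equation}
Take $F,\tF\in\CC[w_p]$, and suppose that $P=\Phi\tF Q_0+\eps P'+O(\eps^2)$ and $Q=FQ_0+\eps Q'+O(\eps^2)$. Since $\psi=\psi_0+i\eps\delta+O(\eps^2)$, we obtain
\begin{equation}\label{eq:first}
\begin{aligned}
&\cW_\eps(P,Q)=\eps\Big(\langle A',Q_0\rangle+2i\,(\delta_pF\tF)^+Q_0^+Q_0^-\Big)+O(\eps^2),\\
&A'=\psi_0\,(FP'-\Phi\tF Q')+iZF\tF Q_0 .
\end{aligned}
\end{equation}
The coefficient of $\eps$ has exactly the form \eqref{eq:bethe}.

Let $Q_0$ be a Bethe polynomial for $W$ with $Q_0(w_0)\ne0$. We call \emph{base points} of $Q_0$ the following points $\mathbf y\in\Omega_r$.
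\begin{itemize}
\item If $d=-1$: $r=M$ and $\mathbf y=(A/\psi_0,Q_0)$, where $A$ is adjusted by a constant multiple of $Q_0$ so that $\psi_0$ divides it.
\item If $d\ge0$ and $\deg D=d$: $r=M+kp$ or $r=M+s+kp$, and $\mathbf y=(\Phi\tF Q_0,FQ_0)$. Here $D\propto F\tF$ with $F,\tF$ monic, $F$ has degree $k$ in $w_p$, and $F$ is coprime to $\Phi\tF$.
\end{itemize}

\begin{lemma}\label{lem:chart}
For each base point $\mathbf y$ there is a germ $(\cC,o)$ of a complex manifold of dimension $L+1$, with holomorphic maps to $\Omega_r$ and to the space of parameters $(W',\eps)$. These maps send $o$ to $\mathbf y$ and to $(W,0)$. Writing $\pi$ for the second map, the following hold.
\begin{enumerate}
\item[(a)] The part of $\cC$ where $\eps\ne0$ is identified with an open subset of $\Omega_r\times\CC$, on which $W'$ is given by \eqref{eq:wr}. The function $\tau$ extends continuously to $\cC$, with $\tau(o)=\psi_0\Lambda_{Q_0}$.
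\item[(b)] A holomorphic arc of solutions over a line $(W+\eps\dot W,\eps)$ that starts at $\mathbf y$ lifts to a holomorphic arc in $\cC$ through $o$.
\item[(c)] The map $\pi$ is open at $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=-1$ we take $\cC=\Omega_r\times\CC$ and $o=(\mathbf y,0)$. Then (a) and (b) are immediate.

Let $d\ge0$. We work in the affine chart of $\Omega_r$ in which the leading coefficients of $\mathbf y$ stay equal to $1$. Vary the monic polynomials $Q_0$, $F$ and $\tF$ freely. Since $F$ and $\tF$ are coprime, the pairs $(\Phi\tF Q_0,FQ_0)$ describe a smooth germ $Y$ of dimension $M+d$.

Consider the linear map
\begin{equation}\label{eq:lin}
(P',Q')\longmapsto\big\langle\psi_0(FP'-\Phi\tF Q'),Q_0\big\rangle
\end{equation}
on the tangent space of $\Omega_r$ at $\mathbf y$. Every polynomial of degree at most $L-M$ has the form $FP'-\Phi\tF Q'$ with $\deg P'\le L-r$ and $\deg Q'\le r$. To see this, use coprimality, choosing $\deg Q'<kp$ if $r=M+kp$, and $\deg P'<\deg(\Phi\tF)$ if $r=M+s+kp$. As $Q_0(w_0)\ne0$, the image of \eqref{eq:lin} is therefore
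\[
\{\langle A,Q_0\rangle:\ \deg A\le L+1-M\}.
\]
This space has dimension $(L+2-M)-(d+2)=L-M-d$. The map \eqref{eq:lin} vanishes on the tangent space of $Y$, so it is bijective from a complement $N$ onto its image.

Let $\cC=Y\times N\times\CC$, mapped to $\Omega_r$ by $(\mathbf y',\mathbf n,\eps)\mapsto\mathbf y'+\eps\mathbf n$. The function $\cW_\eps/\eps$ is holomorphic on $\cC$. By \eqref{eq:bethe}, \eqref{eq:first} and the bijection just obtained, there is exactly one point $o=(\mathbf y,\mathbf n,0)$ at which it is proportional to $\delta W$, and the factor is non-zero. This defines $\pi$ near $o$.

Since $(\mathbf y',\mathbf n)\mapsto\mathbf y'+\mathbf n$ gives local coordinates on $\Omega_r$, we obtain the identification in (a) and the lift in (b). The lift passes through $o$ by the uniqueness of $\mathbf n$. The claim on $\tau$ follows from \eqref{eq:TQe}.

For (c), it suffices to show that $o$ is isolated in its fibre. At a nearby point of the fibre, $\tau$ is an eigenvalue of $t_0$, by proposition \ref{prop:H} and continuity. There are finitely many eigenvalues, so $\tau=\psi_0\Lambda_{Q_0}$. If $d\ge0$, lemma \ref{lem:TQ}(c) then fixes $Q_0$ and $F\tF$, hence locally $F$ and $\tF$, and hence $\mathbf n$. If $d=-1$, lemma \ref{lem:TQ}(b) gives $Q\propto Q_0$ and $\psi_0P\in\CC A+\CC Q_0$, because $m<p$. This fixes $P$.
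\end{proof}

\subsection{Proof of proposition \ref{prop:main}}

Take $W=W_0$ and fix a polynomial $\Lambda$. If \eqref{eq:TQ} has non-zero polynomial solutions, let $Q_0$ be the monic one of least degree. We choose $\varphi$ as in lemma \ref{lem:real}, and such that $Q_0(w_0)\ne0$. If $Q_0$ is a Bethe polynomial with $D\ne0$, we also require $\Psi$ to be coprime to $D$. Only finitely many values of $w_0$ are excluded.

\begin{lemma}\label{lem:arc}
Let $\dot W$ be a real polynomial of degree less than $L$. The solutions over the line $(W_0+\eps\dot W,\eps)$, and their polynomials $\tau$, form arcs that are holomorphic at $\eps=0$.
\end{lemma}

\begin{proof}
They are given by Puiseux series. By proposition \ref{prop:H} and lemma \ref{lem:real}, every determination of $\tau(x)$ with $|x|=1$ is bounded, and is real for small real $\eps$ of both signs. Such a series has no fractional powers. As $\tau$ determines the solution, the latter is single-valued as well.
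\end{proof}

On any such line, $\mu(r)$ is the number of arcs in sector $r$ with $\tau|_{\eps=0}=\psi_0\Lambda$, counted with multiplicity. We count them in four steps.

\paragraph{Limits of arcs.} Let such an arc start at $(P_*,Q_*)$. Then $Q_*$ solves \eqref{eq:TQ}, and $\langle\psi_0P_*,Q_*\rangle=c\,\delta W_0$ for some $c$.

Suppose first that $c\ne0$. By lemma \ref{lem:TQ}(b), $Q_0$ is proportional to whichever of $\psi_0P_*$ and $Q_*$ has lower degree. Since $Q_0(w_0)\ne0$, it is $Q_*$. So $Q_0$ is a Bethe polynomial, and
\begin{equation}\label{eq:A}
D=0,\qquad r=M .
\end{equation}

Suppose now that $c=0$. Then $Q_*=FQ_1$ and $\psi_0P_*=GQ_1$, with $Q_1$ monic and string-free, and $F,G\in\CC[w_p]$ non-zero. The computation \eqref{eq:first} applies with the rational function $\tF=G/\Psi$. Its coefficient of $\eps$ is a multiple of $\delta W_0$. After division by $Q_1^+Q_1^-$, this coefficient has average $2i(\delta_pF\tF)^+\ne0$. So the multiple is non-zero, and lemma \ref{lem:TQ}(a) gives $Q_1=Q_0$. It follows that $G$ vanishes at $w_0$, so $\tF$ is a polynomial. The degree bounds on $P_*$ and $Q_*$ give $2\deg Q_0\le L$. Thus $Q_0$ is a Bethe polynomial, with $D\propto F\tF\ne0$.

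A common factor of $F$ and $\tF$ would give a complete string in $W_0$, by \eqref{eq:first}. With our choice of $\varphi$, $F$ is therefore coprime to $\Phi\tF$. Moreover, at least one of the equalities $\deg P_*=L-r$ and $\deg Q_*=r$ holds, for otherwise the coefficient of $\eps$ in $\cW_\eps$ would have degree less than $L+1$ in $x$. If $F$ has degree $k$ in $w_p$, this means
\begin{equation}\label{eq:B}
r=M+kp\qquad\text{or}\qquad r=M+s+(d-\deg D)\,p+kp .
\end{equation}

In particular, all the $\mu(r)$ vanish unless $\Lambda=\Lambda_{Q_0}$ for a Bethe polynomial $Q_0$. We assume this from now on.

\paragraph{A lower bound.} Let $d\ge0$. Perturb $D$ slightly, so that it has degree $d$ and simple zeros and is coprime to $\Psi$. Up to a factor, \eqref{eq:bethe} then defines a polynomial $W$ close to $W_0$, for which $Q_0$ is a Bethe polynomial with eigenvalue close to $\Lambda$. For this $W$ there are $\binom dk$ distinct base points in each of the sectors $M+kp$ and $M+s+kp$. By lemma \ref{lem:chart}(c), each of them yields a nearby solution for small $\eps\ne0$. Proposition \ref{prop:H} and the continuity of the spectrum give
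\begin{equation}\label{eq:low}
\mu(M+kp)\ge\binom dk,\qquad\mu(M+s+kp)\ge\binom dk .
\end{equation}

We now return to the original $D$. If $s\ne0$, \eqref{eq:low} provides an arc in sector $M+s$. By \eqref{eq:A} and \eqref{eq:B}, this is possible only if $D\ne0$ and $\deg D=d$. If $s=0$, the same conclusion is part of lemma \ref{lem:TQ}(c). So for $d\ge0$ every arc starts at a base point. For $d=-1$ this also holds, by \eqref{eq:A} and the last lines of the proof of lemma \ref{lem:chart}.

\paragraph{One arc for each base point.} Fix a base point and a real $\dot W$. By lemma \ref{lem:chart}(c), there are solutions over the line $(W_0+\eps\dot W,\eps)$ arbitrarily close to $o$. One of the finitely many arcs of lemma \ref{lem:arc} therefore starts at this base point, and it lifts to a holomorphic arc through $o$. Hence $(\dot W,1)$ lies in the image of the differential of $\pi$ at $o$.

These vectors span the parameter space, so $\pi$ is a local isomorphism. Exactly one arc starts at each base point, and it has multiplicity one.

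\paragraph{The multiplicities.} If $d=-1$, we have shown that $\mu(M)=1$ and that all other $\mu(r)$ vanish. By \eqref{eq:JT}, the eigenspace of $\Lambda$ has character $[m]$.

If $d\ge0$, there are at most $\binom dk$ base points in each of the sectors $M+kp$ and $M+s+kp$, and none elsewhere. So \eqref{eq:low} holds with equality. The case $k=1$ shows that $D$ has $d$ distinct zeros. The map $r\mapsto L+1-r$ exchanges the two families of sectors and replaces $k$ by $d+1-k$. For $r\le L/2$, equation \eqref{eq:JT} therefore gives
\[
\nu(r)-\nu(r-1)=\binom dk-\binom d{k-1}\qquad\text{if } r=M+kp\ \text{ or }\ r=M+s+kp,
\]
and zero otherwise. The character of the eigenspace is $\sum_{r\le L/2}(\nu(r)-\nu(r-1))\,[L+1-2r]$, which is the character of \eqref{eq:E}.

The eigenspace is a direct summand of $(\CC^2)^{\otimes L}$, so it is determined by its character. This proves parts 2 and 3. We have also shown that the eigenvalues are exactly the $\Lambda_Q$, and $Q\mapsto\Lambda_Q$ is injective by lemma \ref{lem:TQ}(c). This proves part 1. \qed

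\section{Conclusion and perspectives}

At a root of unity, the eigenvalues of the quantum group invariant XXZ chain correspond one to one to the solutions of \eqref{eq:bethe}, and each eigenspace depends only on the degree of the solution. Every degeneracy beyond the quantum group is explained by the ways of splitting the zeros of the Drinfeld polynomial into two sets.

Two questions about this model remain open. The first is whether a Bethe polynomial of the homogeneous chain can have a multiple or exceptional zero at a root of unity. If it cannot, then \eqref{eq:N} also counts the solutions that are admissible in the strict sense of \cite{GHNS}. The second concerns the Hamiltonian alone, which can take the same value on different eigenspaces of the transfer matrix \cite{GHNS}.

The Baxterisation \eqref{eq:K} and step 1 of proposition \ref{prop:I} do not depend on the rank, so they apply to all open Hecke chains, including the one behind the multi-species exclusion process of \cite{CFRV}. To extend the present count to those chains, one would also need a substitute for the Hermitian chain of lemma \ref{lem:real}.

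\end{document}
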